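\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=1in]{geometry}

\begin{document}

\title{Bottom Mass Logarithms to All Orders in Higgs Boson Production\\ with a High-$p_T$ Bottom Quark}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sum the two highest towers of bottom mass logarithms in the top--bottom Yukawa interference for Higgs boson production with one identified high-$p_T$ $b$ quark. The result is in closed form, at full color and to all orders in QCD.

\medskip\noindent\emph{Keywords}: Higgs; bottom quark; resummation.
\end{abstract}

\section{Introduction}

A Higgs boson produced together with a $b$ quark can be radiated from the $b$ line or from a top quark loop. The interference of the two mechanisms is linear in the bottom Yukawa coupling $y_b$ and is therefore sensitive to its sign. It needs a chirality flip, so it is also proportional to the $b$ quark mass $m$. The usual factorization of mass singularities does not apply to such a term.

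The cross section can be computed with massive $b$ quarks in the four-flavor-number scheme (4FNS) \cite{DKS,DJRW}, or with a $b$ quark distribution in the five-flavor-number scheme (5FNS) \cite{CEMW}. Dawson, Jackson, Reina and Wackeroth \cite{DJRW} added the top loop interference in $gb\to bh$ to the 5FNS and found good numerical agreement between the schemes for one high-$p_T$ $b$ jet. The $y_b^2$ term has since been computed at N$^3$LO in the 5FNS \cite{DDM} and, with approximate two-loop amplitudes, at NNLO in the 4FNS \cite{BMSWZ}. The interference is known at NLO \cite{DMWZ}, and it enters the most recent matching of the two schemes at fixed order \cite{BGSWZ}. The work closest to ours is that of Bizo\'n, Melnikov and Quarroz \cite{BMQ}, on the charm analogue. They showed that soft quarks produce double logarithms of the mass at NLO which cannot be absorbed in parton distributions, and they noted that the resummation was unknown.

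Soft quark logarithms have been resummed in the amplitudes for $h\to\gamma\gamma$ \cite{KY,LN,LMNW} and $gg\to h$ \cite{LP,LNSW}, in the gluon fusion cross section near threshold \cite{AP}, and in the $gg\to gh$ amplitudes at $p_T\ll M_h$ \cite{MP,LPR}. Recent developments are found in Refs.~\cite{BBFH,KMSST}. We take from this literature the soft quark mechanism, the factorization into hard, jet and soft functions, and the soft anomalous dimension.

In this paper we resum the interference for one high-$p_T$ $b$ quark. This is a cross section with three colored directions and unrestricted real radiation. We show that, once soft $b\bar b$ pairs are included, its Wilson lines collapse to those of $h\to\gamma\gamma$. The double logarithms then exponentiate with $C_F$, whereas those of the $gg\to h$ amplitude involve $C_F-C_A$. The second tower needs in addition two splitting kernels, for a parton that is a quark in one amplitude and a gluon in the other. Section~2 states the results, Section~3 derives them, and Section~4 compares with fixed-order calculations.

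\section{Results for $b\bar bh$ Production with One High-$p_T$ $b$ Quark}

We work in the heavy top limit,
\begin{equation}
{\cal L}=-y_b\,h\,\bar bb+\frac C4\,h\,G^a_{\mu\nu}G^{a\mu\nu},\qquad C=\frac{\alpha_s}{3\pi v}.
\end{equation}
The amplitudes linear in $y_b$ and in $C$ are called $Y$ and $T$. The interference $\sigma_{bt}$ comes from $2\,{\rm Re}\,YT^*$, with closed $b$ loops included. Each $b$ or $\bar b$ of momentum $p$ is counted with a weight $\Theta(p)$, which imposes the cuts on $p_T$ and rapidity. Everything else in the event is summed over.

The hard process is $p_1+p_2\to p_3+h$. Its invariants $s_{12}=s$, $s_{13}=t$, $s_{23}=u$ and $M_h^2=s+t+u$ are all of order $Q^2\gg m^2$. The couplings, the running mass $\overline m$, the five-flavor distributions $f_c$ (with $f_{\bar b}=f_b$) and the fragmentation functions $D_c$ into $b$ or $\bar b$ \cite{MN} are taken at $\mu\sim Q$. With these held fixed, the term linear in $m$ has the expansion
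\begin{equation}\label{towers}
\sigma_{bt}=y_bC\alpha_s\overline m\sum_{n\ge0}\alpha_s^n\sum_{k\le 2n}c_{n,k}\ln^k\frac{Q^2}{m^2}.
\end{equation}
The top loop term of the 5FNS in Ref.~\cite{DJRW} is $c_{0,0}$. We determine $c_{n,2n}$ for all $n\ge1$ and $c_{n,2n-1}$ for all $n\ge2$. The remaining member of the second tower, $c_{1,1}$, belongs to the fixed-order calculation.

Let $N=3$, $a=\alpha_s/2\pi$, $\beta_0=\frac{11}3C_A-\frac23n_f$ with $n_f=5$, and $\kappa=4NC_F\,y_bC$. To the three legs we assign the weights
\begin{equation}\label{phi}
\phi_g^{1,2}=\frac{f_g(x_{1,2})}{2(N^2-1)},\qquad
\phi_b^{1,2}=-\frac{f_b(x_{1,2})}{2N},\qquad
\phi_c^3=\int_0^1dz\,D_c(z)\,\Theta(zp_3),
\end{equation}
and we set
\begin{equation}
\Delta_i=\phi_b^i-\phi_g^i,\qquad
\delta_i=P_i\otimes\Delta_i-\frac1a\frac{d\Delta_i}{d\ln\mu^2}.
\end{equation}
The derivative is given by the leading-order DGLAP equations. The convolution is $\int_x^1\frac{dz}zP(z)\Delta(x/z)$ on an incoming leg and $\int_0^1dz\,P(z)\Delta(zp_3)$ on the outgoing leg, with
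\begin{align}
P_{1,2}(z)&=\frac{C_A}2\,\frac{1+z^3}{(1-z)_+}+\Big(C_F-\frac{C_A}2\Big)(1-z)^2,\label{Pin}\\
P_3(z)&=\frac{C_A}2\,\frac{1+z^3}{z(1-z)_+}-\Big(C_F-\frac{C_A}2\Big)\frac{(1-z)^2}z.\label{Pout}
\end{align}
We also need three functions,
\begin{equation}\label{G}
G_0(\rho)=\tfrac12\,{}_2F_2\big(1,1;\tfrac32,2;-\tfrac\rho4\big),\qquad
G_1(\rho)=\tfrac16\,{}_1F_1\big(1;\tfrac52;-\tfrac\rho4\big),\qquad
G_2=-\frac{dG_1}{d\rho}.
\end{equation}

Our main result is that the two towers sum to
\begin{equation}\label{main}
\boxed{\;\sigma_{bt}^{\rm res}=-\frac{\kappa\,\alpha_s^2\,\overline m}{8\pi}\int\frac{dx_1\,dx_2\,dt}{s^3\,t\,u}\sum_{i<j}B_{ij}\,L_{ij}^2\,R_{ij}\;}
\end{equation}
where $L_{ij}=\ln(|s_{ij}|/m^2)$, the third leg is called $r$, and
\begin{align}
B_{ij}&=C_A\,(M_h^6+s_{ij}^3)\,\phi_g^r+(C_A-2C_F)\,(s_{ir}^3+s_{jr}^3)\,\phi_b^r,\label{B}\\
R_{ij}&=\Delta_i\Delta_j\Big\{G_0+aL_{ij}\Big[(6C_F+\beta_0)G_1-\frac{\beta_0}2\rho\,G_2\Big]\Big\}
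+aL_{ij}G_1\,(\delta_i\Delta_j+\Delta_i\delta_j).\label{R}
\end{align}
The argument of the $G$'s is $\rho=aC_FL_{ij}^2$. The same formula holds for charm.

In the 4FNS counting, $f_b$ and $D_g$ are themselves of order $\alpha_sL$, with $L=\ln(Q^2/m^2)$. The highest tower then follows from $\phi_b^{1,2}=\phi_g^3=0$ and $\phi_b^3=\Theta(p_3)$. It lies entirely in the $gg$ channel:
\begin{equation}\label{LL}
\frac{d\hat\sigma_{bt}^{gg}}{dt}=\frac{\alpha_s^2\,y_bC\,m}{128\pi}\,
\frac{C_AM_h^6+C_F(t^3+u^3)}{s^3\,t\,u}\;L^2\;
{}_2F_2\Big(1,1;\frac32,2;-\frac{C_F\alpha_sL^2}{8\pi}\Big).
\end{equation}
The hypergeometric function is $1-\rho/12+\rho^2/180-\dots$. Its first two terms correspond to the LO and NLO calculations in the 4FNS, and the rest lie beyond them. The 5FNS top loop term generates only powers of $\alpha_sL$, so it contains no part of Eq.~(\ref{LL}). The agreement of the two schemes for this interference therefore does not persist as $m/Q\to0$.

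To include both towers completely, one adds Eq.~(\ref{main}) to the LO or NLO 4FNS interference and subtracts its expansion to the same order, expanding $f_c$ and $D_c$ as well. This matching is needed in practice, since single and double logarithms partly cancel at physical masses \cite{BMQ}. We have not evaluated the cross section numerically.

The rate for \emph{at least} one high-$p_T$ $b$ quark differs from ours by events with two. Those cost a power of $\alpha_s$ with at most one logarithm, so Eq.~(\ref{LL}) holds for that rate too. Our results do not cover a jet tag that can be triggered by an arbitrarily soft $b$ quark.

\section{Calculation of the Mass Logarithms}

We use an analysis of momentum regions followed by renormalization group evolution. As is customary in resummation, we assume that the logarithms come from the hard, collinear and soft regions, with Glauber exchange supplying the phases. We do not claim a diagrammatic proof of factorization at subleading power.

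\subsection{Regions}

QCD vertices and massless propagators preserve chirality. The $b$ line through the Yukawa vertex must therefore supply a factor $m$. A loop or phase space integration gives two logarithms only if its momentum is soft, meaning that its energy is much less than $Q$. The two highest towers thus allow at most one integration that is not soft, and it must give one logarithm. There are three places for the factor $m$.

(i) It is on a hard line. What remains is a leading-twist cross section, whose logarithms are contained in $f_c$, $D_c$ and $\overline m$.

(ii) It is on an energetic line in a collinear splitting. This uses up the single logarithm, so all further integrations must be over soft gluons. Gluons at angles larger than that of the splitting see only its total color, which is the same in $Y$ and $T$. Gluons at smaller angles have longer formation times than the splitting and see the external partons, which are also the same. Both kinds cancel between real and virtual diagrams. Within the two towers this case contributes only to $c_{1,1}$.

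(iii) It is on a soft line of momentum $k$. A soft quark couples to an energetic parton by converting a quark into a gluon or the reverse, at a cost $(k/Q)^{1/2}$ in the amplitude. A term of order $m/Q$ has two conversions. If both are on one leg, the Wilson lines of the other legs cancel, as shown below. The soft factor then depends on a single direction, and rotational symmetry about it forbids the required helicity flip.

We are left with conversions on two different legs $i$ and $j$. At the hard vertex each of these is a quark in one amplitude and a gluon in the other. We call such a leg \emph{mixed}. With all partons outgoing, and up to charge conjugation, the possibilities are
\begin{equation}\label{types}
{\rm I}:\ Y(b_i,\bar b_j,g_r)\,T^*(g_i,g_j,g_r),\qquad
{\rm II}:\ Y(b_i,g_j,\bar b_r)\,T^*(g_i,b_j,\bar b_r).
\end{equation}

\subsection{Cancellation of the Wilson lines}

Soft gluons couple to the legs through fundamental and adjoint Wilson lines, $W_F$ and $W_A$. No soft parton is observed, so we may sum over all soft final states. On an unmixed leg this gives $W^\dagger W=1$.

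Now take an outgoing mixed leg of direction $n$, which starts as a quark in $Y$ and as a gluon of color $c$ in $T$. Let $\psi$ be the soft $b$ field. If the conversion occurs in $Y$, at the point $\tau n$, the leg ends as a gluon. The product of the two amplitudes then contains
\begin{equation}\label{W1}
W_A^{dc}(\infty,0)\,W_A^{de}(\infty,\tau)\;ig\,\bar\psi(\tau n)\,T^e\,W_F(\tau,0)
=ig\,\bar\psi(\tau n)\,W_F(\tau,0)\,T^c,
\end{equation}
where we used $W_A^{ec}T^e=W_FT^cW_F^\dagger$. If the conversion occurs in $T$, the leg ends as a quark, and we find
\begin{equation}\label{W2}
\big[W_F(\infty,\tau)\,ig\,T^e\psi(\tau n)\,W_A^{ec}(\tau,0)\big]^\dagger\gamma^0\,W_F(\infty,0)
=-ig\,\bar\psi(\tau n)\,W_F(\tau,0)\,T^c .
\end{equation}
The same algebra applies to incoming legs. We have ignored the time ordering of the fields. It matters only between an incoming and an outgoing leg, where it produces phases, and we return to these in Section~3.4.

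Equations (\ref{W1}) and (\ref{W2}) have two consequences. First, no adjoint line survives. The soft function is
\begin{equation}\label{S}
\langle0|\,\bar\psi(\tau n_i)\,W_F(\tau n_i,0)\,W_F(0,\tau'n_j)\,\psi(\tau'n_j)\,|0\rangle ,
\end{equation}
with the Dirac indices projected on the two light-cone directions. This is the soft function of $h\to\gamma\gamma$ \cite{LN,Soft}.

Second, the two endings of a mixed leg have opposite signs. The leg is therefore weighted by the difference
\begin{equation}
\tilde\Delta_i=\phi^i_{\text{parton in }Y}-\phi^i_{\text{parton in }T}=\pm\Delta_i .
\end{equation}
For an unobserved outgoing parton both weights equal 1, and the contribution vanishes. Only one parton is observed in each collinear direction, so this also removes configurations with both mixed partons in the same direction. For an incoming leg, crossing supplies the spin and color average and a factor $-1$ for a fermion. This gives Eq.~(\ref{phi}).

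\subsection{Tree-level coefficients}

We fix the normalization from the case of a real soft quark, which is emitted from leg $i$ in $Y$ and from leg $j$ in $T$. Only the mass term of its spin sum $\slashed k+m$ contributes. Summing over spins and colors, we define $K$ by
\begin{equation}\label{Kdef}
2\,{\rm Re}\sum YT^*\;\to\;g^2m\,K\,\frac{s_{ij}}{s_{ik}s_{jk}},\qquad s_{ik}=2p_i\cdot k .
\end{equation}
Let $\mu_i^2=|s_{ik}|$ and $\lambda_i=\ln(|s_{ij}|/\mu_i^2)$. The transverse mass of the soft quark is given by $\mu_s^2=\mu_i^2\mu_j^2/|s_{ij}|\ge m^2$, and hence
\begin{equation}
\int\frac{d^3k}{(2\pi)^32k^0}\frac{s_{ij}}{s_{ik}s_{jk}}=\frac1{16\pi^2}\int_\triangle d\lambda_id\lambda_j,\qquad
\triangle=\{\lambda_i,\lambda_j>0,\ \lambda_i+\lambda_j<L_{ij}\}.
\end{equation}
The edges $\lambda_{i,j}={\cal O}(1)$ belong to case (ii). By Section~3.2, the two real and the two virtual soft quark contributions add up to
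\begin{equation}\label{LO}
-\frac{\alpha_sm}{4\pi}\,K\,\phi^r\int_\triangle d\lambda_id\lambda_j\;\tilde\Delta_i\tilde\Delta_j .
\end{equation}

A conversion replaces an amplitude $\bar u(p)X$ by $-g\,\bar u(k)T^c\slashed\epsilon\slashed pX/(2p\cdot k)$. We first take two legs, $Y(b_i,\bar b_j)\,T^*(g_i,g_j)$. In the gauge $\epsilon\cdot p_j=0$,
\begin{equation}
Y=g\,y_b\,\frac{\bar u(k)T^c\slashed\epsilon\,\slashed p_i\,v(p_j)}{s_{ik}},\qquad
T=-\frac{g\,C\,s_{ij}}2\,\frac{\bar u(k)T^c\slashed\epsilon\,v(p_j)}{s_{jk}} .
\end{equation}
Since $\sum_\epsilon{\rm Tr}[\slashed\epsilon\slashed p_i\slashed p_j\slashed\epsilon^*]=-4s_{ij}$, we obtain $K^0=\kappa M_h^2$.

For type I we use helicity amplitudes. A conversion preserves the sign of the helicity, and the soft spin sum leaves $m\langle ij\rangle$ or $m[ij]$. Each helicity configuration therefore gives a monomial in the spinor products of three momenta, with zero helicity weight on every leg. The three weight conditions force $\langle ab\rangle$ and $[ab]$ to have equal powers. The result is thus a constant times a monomial in the invariants, of modulus proportional to $|Y||T|/\sqrt{s_{ij}}$. When all three helicities are equal, the standard tree amplitudes have
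\begin{equation}
|Y|\propto\frac{M_h^2}{\sqrt{s_{ir}s_{jr}}},\qquad |T|\propto\frac{M_h^4}{\sqrt{s_{ij}s_{ir}s_{jr}}}.
\end{equation}
Reversing the helicity of $r$ replaces $M_h^2$ by $s_{ij}$. The two constants follow from the limit $p_r\to0$. There the eikonal currents of $Y$ and $T$ interfere with color factor $C_A/2$, and each helicity gives $K^0g^2C_As_{ij}/(s_{ir}s_{jr})$. Therefore
\begin{equation}\label{KI}
K^{\rm I}_{ij}=\kappa g^2C_A\,\frac{M_h^6+s_{ij}^3}{s_{ij}s_{ir}s_{jr}} .
\end{equation}

For type II, let $q=p_j+p_r$. The amplitudes are
\begin{align}
Y&=-\frac{g^2y_b}{s_{ik}}\,\bar u(k)T^{c_i}T^{c_j}\slashed\epsilon_i\slashed p_i\,\epsilon_{j\nu}{\cal Y}^\nu v(p_r),&
{\cal Y}^\nu&=\frac{\gamma^\nu(\slashed p_i+\slashed p_j)}{s_{ij}}-\frac{\slashed q\gamma^\nu}{s_{jr}},\\
T&=-\frac{g^2C}{s_{jk}}\,\bar u(k)T^{c_j}T^{c_i}\slashed\epsilon_j\slashed p_j\,\epsilon_{i}^\mu{\cal T}_\mu v(p_r),&
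{\cal T}_\mu&=\frac{\slashed p_iq_\mu-(p_i\cdot q)\gamma_\mu}{s_{jr}} .
\end{align}
Each is gauge invariant, so we sum over polarizations with $-g_{\mu\nu}$. Using $p_i^\mu{\cal T}_\mu=0$,
\begin{equation}
{\rm Tr}[\gamma^\mu\slashed p_i{\cal Y}^\nu\slashed p_r{\cal T}_\mu\slashed p_j\gamma_\nu]
=\frac2{s_{jr}}{\rm Tr}[\slashed q\slashed p_i\gamma^\mu\slashed p_r{\cal T}_\mu\slashed p_j]
=\frac{4(s_{ij}+s_{ir})s_{ir}-4s_{ij}s_{ir}}{s_{jr}} .
\end{equation}
The color factor is $NC_F(C_F-C_A/2)$, which gives
\begin{equation}\label{KII}
K^{\rm II}_{ij}=\kappa g^2(2C_F-C_A)\,\frac{s_{ir}^3}{s_{ij}s_{ir}s_{jr}} .
\end{equation}

The product $\tilde\Delta_i\tilde\Delta_j$ equals $\Delta_i\Delta_j$ for type I and $-\Delta_i\Delta_j$ for type II. Including charge conjugates, the coefficient of $\Delta_i\Delta_j$ is
\begin{equation}\label{Ksum}
2K^{\rm I}_{ij}\,\phi_g^r-2(K^{\rm II}_{ij}+K^{\rm II}_{ji})\,\phi_b^r=\frac{2\kappa g^2}{stu}\,B_{ij}.
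\end{equation}

\subsection{Evolution}

At fixed $\lambda_i$ and $\lambda_j$, the integrand of Eq.~(\ref{LO}) separates according to scale, as in Ref.~\cite{LN}. Besides $\phi^r$, there is a hard function $H$ at $\mu^2=|s_{ij}|$, a function $J_i$ at $\mu=\mu_i$ for each mixed leg, and the soft function $S$ at $\mu=\mu_s$. At its own scale each can be replaced by its lowest-order value,
\begin{equation}\label{bc}
H=K,\qquad J_i=g(\mu_i)\,\tilde\Delta_i(\mu_i),\qquad S=\overline m(\mu_s),
\end{equation}
because a correction of order $\alpha_s$ without a logarithm starts in the third tower.

The evolution of $H$ follows from the one-loop infrared singularities of massless amplitudes and of real emission \cite{CS}. Let ${\bf T}_c$ and ${\bf T}'_c$ be the color charges of leg $c$ in $Y$ and $T$. The virtual and real soft terms of $d/d\ln\mu^2$ combine into
\begin{equation}
-\frac a2\sum_{c\ne d}\big({\bf T}_c\!\cdot\!{\bf T}_d+{\bf T}'_c\!\cdot\!{\bf T}'_d-2{\bf T}_c\!\cdot\!{\bf T}'_d\big)\ln\frac{|s_{cd}|}{\mu^2}
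=-\frac a2\sum_{c\ne d}({\bf T}_c-{\bf T}'_c)\!\cdot\!({\bf T}_d-{\bf T}'_d)\ln\frac{|s_{cd}|}{\mu^2}.
\end{equation}
The net charge ${\bf T}-{\bf T}'$ vanishes on leg $r$. By Eq.~(\ref{S}), legs $i$ and $j$ carry opposite triplet charges. The sum is therefore $aC_F\ln(|s_{ij}|/\mu^2)$.

The virtual collinear term is $-3aC_F/4$ for a quark and $-a\beta_0/4$ for a gluon in either amplitude, and a mixed leg has one of each. Its real collinear terms are process independent, so we can read them from Eqs.~(\ref{KI}) and (\ref{KII}). For $p_j\parallel p_r$, with $j$ carrying the fraction $z$,
\begin{equation}
K^{\rm I}_{ij}\to K^0\,\frac{2g^2}{s_{jr}}\,\frac{C_A}2\frac{1+z^3}{z(1-z)},\qquad
K^{\rm II}_{ij}\to K^0\,\frac{2g^2}{s_{jr}}\Big(C_F-\frac{C_A}2\Big)\frac{(1-z)^2}z .
\end{equation}
In the second splitting the quark of the mixed leg passes from $Y$ to $T$, which reverses the sign of $\tilde\Delta_j$. The kernel is thus the difference of the two, Eq.~(\ref{Pout}). Crossing, $P(z)\to-zP(1/z)$, gives Eq.~(\ref{Pin}). These kernels are color triplet counterparts of the quark--gluon kernels of twist-three evolution \cite{BFLK}. Leg $r$ has the ordinary DGLAP kernel, which cancels against the evolution of $\phi^r$. Altogether,
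\begin{equation}\label{RGH}
\frac{d(H\phi^r)}{d\ln\mu^2}=a\,(H\phi^r)\otimes\Big[C_F\Big(\ln\frac{|s_{ij}|}{\mu^2}-\frac32\Big)-\frac{\beta_0}2-P_i-P_j\Big].
\end{equation}

The anomalous dimension of the soft function (\ref{S}) is known \cite{Soft,BJW}. On a function that behaves as $(\mu_s^2)^\eta$ it acts as
\begin{equation}\label{RGS}
\frac{d\ln S}{d\ln\mu^2}=aC_F\Big[\ln\frac{\mu_s^2}{\mu^2}+\frac32+{\cal O}(\eta^2)\Big].
\end{equation}
Here $\eta={\cal O}(\alpha_sL)$, so the last term is beyond our accuracy. The product of all factors is independent of $\mu$, and $|s_{ij}|\mu_s^2=\mu_i^2\mu_j^2$. It follows that
\begin{equation}\label{RGJ}
\frac{dJ_i}{d\ln\mu^2}=a\Big[-C_F\ln\frac{\mu_i^2}{\mu^2}+\frac{\beta_0}4+P_i\Big]\otimes J_i .
\end{equation}
This argument leaves the freedom to move a constant from $J_i$ to $J_j$, but such a constant cancels in the symmetric integral over $\triangle$.

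Two effects have been dropped. The first is the phases, which replace a logarithm by $i\pi$. The tree-level products of helicity amplitudes and the color factors are real, so a single phase does not contribute to $2\,{\rm Re}\,YT^*$. Two phases cost two logarithms. The second is the rescaling of $\mu_i^2$ by $z$ after a hard collinear emission, which is of relative order $(\alpha_sL)^2$. Both effects start in the third tower.

We now evolve $J_i$, $J_j$ and $S$ from Eq.~(\ref{bc}) to $\mu^2=|s_{ij}|$. With a running coupling, the logarithmic term integrated over a range $\lambda$ gives
\begin{equation}
E(\lambda)=aC_F\int_0^\lambda dy\,\Big(1+\frac{a\beta_0}2y\Big)(\lambda-y)=aC_F\Big(\frac{\lambda^2}2+\frac{a\beta_0\lambda^3}{12}\Big).
\end{equation}
Writing $\Lambda=\lambda_i+\lambda_j$, the total exponent is
\begin{equation}
E(\lambda_i)+E(\lambda_j)-E(\Lambda)=-aC_F\lambda_i\lambda_j\Big(1+\frac{a\beta_0}4\Lambda\Big).
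\end{equation}
The constant in Eq.~(\ref{RGS}) and the running of $\overline m(\mu_s)$ each contribute $\frac32aC_F\Lambda$. The constants in Eq.~(\ref{RGJ}) and the running of $g(\mu_i)g(\mu_j)$ each contribute $\frac14a\beta_0\Lambda$. The kernel $P_i$ and the evolution of $\Delta_i(\mu_i)$ together give $a\lambda_i\delta_i$. The factor $\Delta_i\Delta_j$ is therefore replaced by
\begin{equation}\label{weight}
e^{-aC_F\lambda_i\lambda_j}\Big\{\Delta_i\Delta_j\Big[1+a\Lambda\Big(3C_F+\frac{\beta_0}2-\frac{\beta_0}4aC_F\lambda_i\lambda_j\Big)\Big]
+a\lambda_i\delta_i\Delta_j+a\lambda_j\Delta_i\delta_j\Big\}.
\end{equation}

It remains to integrate. We expand the exponential and use
\begin{equation}
\int_\triangle d\lambda_id\lambda_j\,\lambda_i^p\lambda_j^q=\frac{p!\,q!}{(p+q+2)!}\,L_{ij}^{p+q+2}.
\end{equation}
The weights $1$, $\lambda_i$ and $\lambda_i^2\lambda_j$ give $L_{ij}^2G_0$, $L_{ij}^3G_1$ and $L_{ij}^5G_2$, where
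\begin{equation}
G_0=\sum_{n\ge0}\frac{n!\,(-\rho)^n}{(2n+2)!},\qquad G_1=\sum_{n\ge0}\frac{(n+1)!\,(-\rho)^n}{(2n+3)!}
\end{equation}
are the functions of Eq.~(\ref{G}). The integral of Eq.~(\ref{weight}) is thus $L_{ij}^2R_{ij}$. Combining it with Eqs.~(\ref{LO}) and (\ref{Ksum}) and the phase space factor $dt/(16\pi s^2)$ gives Eq.~(\ref{main}).

\section{Comparison with Fixed-Order Calculations}

The derivation also applies to two hard legs, with $K=K^0$, where more is known analytically. In this section $L=\ln(M_h^2/m^2)$ and $y_b=m/v$.

\subsection{First order}

For $gg\to h$, the two channels of Eq.~(\ref{LO}) divided by $\sum|T|^2=4C^2M_h^4$ give $-3m^2L^2/M_h^2$. This is the known bottom loop interference \cite{LP}. For Higgs decay to $b$ quarks, the real and virtual soft quark terms give $(\frac29-\frac19)(\alpha_s/\pi)^2L^2$ relative to the Born width, in agreement with Ref.~\cite{CK}.

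For the bottom loop in $gg\to gh$, the sum of Eq.~(\ref{KI}) over pairs of legs is proportional to $3M_h^6+s^3+t^3+u^3$. At small $m$, the ratios of the one-loop helicity amplitudes \cite{EHSB} to their heavy top limits are $\frac32$, $M_h^2/2s$, $M_h^2/2t$ and $M_h^2/2u$, in units of the ratio for $gg\to h$. Weighting them with the squared heavy top amplitudes, which are proportional to $M_h^8$, $s^4$, $t^4$ and $u^4$, gives the same polynomial.

\subsection{Second order}

The two-loop $gg\to h$ amplitude has the relative correction $(C_A-C_F)\alpha_sL^2/24\pi$ \cite{LP}. Emission of one soft gluon does not alter it, because the non-eikonal terms cancel in the helicity sum \cite{BMZ,MP}. Our result is instead $-\rho/12=-C_F\alpha_sL^2/24\pi$. The $C_A$ term must then be canceled by $gg\to b\bar bh$ with both quarks soft, which we now verify directly.

Let the soft momenta be $k_1$ and $k_2$, with $q=k_1+k_2$, and define
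\begin{equation}
x=\frac{p_1\cdot k_1}{p_1\cdot q},\qquad y=\frac{p_2\cdot k_2}{p_2\cdot q},\qquad V=\frac{p_1}{p_1\cdot q}-\frac{p_2}{p_2\cdot q}.
\end{equation}
In each of the two charge conjugate channels,
\begin{equation}
Y=g^2y_b\frac{\bar u\,\slashed\epsilon_1\slashed p_1\slashed p_2\slashed\epsilon_2T^cT^d\,v}{(2p_1\cdot k_1)(2p_2\cdot k_2)},\qquad
T=-\frac{g^2CM_h^2}2\,\epsilon_1\!\cdot\!\epsilon_2\,\frac{\bar u\,\slashed V\,[T^c,T^d]\,v}{q^2}.
\end{equation}
With ${\rm Tr}[(\slashed k_1+m)\slashed p_1\slashed p_2(\slashed k_2-m)\slashed V]=-4mM_h^2(x+y)$ we find
\begin{equation}
2\,{\rm Re}\sum YT^*=\frac{g^4m\,K^0C_AM_h^2}{(2p_1\cdot q)(2p_2\cdot q)\,q^2}\Big(\frac1x+\frac1y\Big).
\end{equation}
The two-body phase space of the pair is $dx/8\pi$, and $\int dx/x\simeq\ln(q^2/m^2)$. The same holds for $y$. The full integral is
\begin{equation}
\frac{g^4mK^0C_A}{(16\pi^2)^2}\int_{m^2}^{M_h^2}\frac{dq^2}{q^2}\,\ln\frac{q^2}{m^2}\,\ln^2\frac{M_h^2}{q^2}
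=\frac{g^4mK^0C_A}{(16\pi^2)^2}\,\frac{L^4}{12}.
\end{equation}
Dividing by the lowest order, $-g^2mK^0L^2/32\pi^2$, gives $-C_A\alpha_sL^2/24\pi$, as required.

This calculation also tests the second tower. If the light-cone fractions of the pair are restricted to be below $1-z$, then $L^4$ becomes $[L+2\ln(1-z)]^4$. The relative spectrum therefore contains $-\frac23aC_AL/(1-z)$. Equation~(\ref{R}) gives the same term, since $G_1(0)/G_0(0)=\frac13$ and each $\delta_i$ contains $(C_A-2C_A)/(1-z)_+$. In addition, the $\frac12\beta_0\delta(1-z)$ terms of the two gluon kernels cancel $\beta_0G_1$ in Eq.~(\ref{R}). They must do so, because the two-loop amplitude has no light quark loop.

\subsection{Third order}

The leading logarithms at the next order are known for Higgs decay with a veto on \emph{all} $b$ quarks \cite{Decay}. They provide a further check, which we make with strongly ordered integrals. Under this veto a soft mixed parton no longer has $\tilde\Delta=0$. By the limit $p_i\to0$ of Eq.~(\ref{KI}), either mixed leg can then pass its role to a softer parton, with weight $\frac12aC_A\,d\lambda\,d\lambda'$. The soft quark must be softer still. Its variables $(\nu,\nu')$ cover a triangle of side $\ell=L-\lambda-\lambda'$.

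One transfer gives $aC_A\int_\triangle\ell^2/2=aC_AL^4/24$. Two nested transfers give $(aC_A)^2\int_\triangle\ell^4/24=(aC_A)^2L^6/720$. Two transfers at opposite ends, ordered in rapidity but not nested, give $(aC_A/2)^2\int_\triangle\lambda\lambda'\ell^2/2=(aC_A)^2L^6/2880$. After one transfer the Sudakov exponent is $-aC_F[\lambda(\lambda'+\nu')+\nu\nu']$, and each of its three terms integrates to $L^6/720$. Adding $L^2G_0$ and normalizing to the lowest order, we obtain
\begin{equation}
1+\frac{\alpha_sL^2}{4\pi}\,\frac{C_A-C_F}6+\Big(\frac{\alpha_sL^2}{4\pi}\Big)^2\Big(\frac{C_A^2}{72}-\frac{C_AC_F}{30}+\frac{C_F^2}{45}\Big).
\end{equation}
This agrees with Eq.~(3.3) of Ref.~\cite{Decay} in every color structure. All its $C_A$ terms come from transfers to soft partons. These cancel when only a high-$p_T$ $b$ quark is observed, leaving the $C_F$ series of Eq.~(\ref{LL}).

\end{document}
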